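# The controlled Mayer–Vietoris sequence by cancellation and patching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Chung's controlled Mayer–Vietoris theorem for filtered $SQ_p$ algebras. A controlled homotopy from $x$ to $y$ yields a relation $x\oplus z\approx z\oplus y$, and we use nothing else about it. The theorem then follows from an approximate form of Milnor's patching argument. The proof also improves the control: propagation grows by an absolute factor, and the bounds on norms and errors are polynomial.

## 1. Introduction

**Known results.** Quantitative $K$-theory originates in Yu's work [Y] and was developed by Oyono-Oyono and Yu [OY1]. They proved a controlled Mayer–Vietoris sequence for filtered $C^*$-algebras [OY2]. Chung [C, Theorem 5.14] extended their method to filtered $SQ_p$ algebras, and his theorem is our subject. It does not include the Bott periodicity that makes the $C^*$-algebraic sequence cyclic.

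For $C^*$-algebras there are also versions for uniformly excisive ideals [GWY], for groupoid filtrations [O], and without filtrations [W]. In the last of these, Willett describes exactness at $K_1(B_1)\oplus K_1(B_2)$ as the hardest of his exactness properties, and asks for softer arguments. The proof in [C] is the only one I know of the full Banach algebra statement.

**What is new.** Our proof removes the three technical parts of the argument in [C].

1. *Converting homotopies into similarities.* This uses Lipschitz homotopies and truncated Neumann series [C, 2.27–2.29]. We replace it with a two-line cancellation identity, Lemma 3.
2. *Factoring every null-homotopic quasi-invertible into null-homotopic factors.* This is the key technical lemma [C, 5.8]. We factor only one explicit $2\times2$ block matrix, and need no homotopy information about the factors.
3. *Showing that the boundary map is well defined.* This takes five verifications in [C], two of which use a Mayer–Vietoris pair for $C([0,1],A)$. Here it follows from uniqueness of patching and cancellation.

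In [C] the propagation factor depends on the error $\varepsilon$ and the norm bound $N$, and the norm estimates are at least exponential in $N$. We obtain an absolute propagation factor and polynomial estimates. We also need the neighborhood hypothesis on only one of the two subalgebras. As a result, Chung's exact sequence for extensions becomes a corollary (§6).

**Credit.** Patching is due to Milnor [M, §§2–3]; see also Bass [B, Chapter VII]. The matrix $W$ below comes from the Whitehead lemma. Block sums along a subdivided path are a standard device, used in [OY1, GWY] and in [C, 2.29 and 5.8]. No result from these sources is assumed.

## 2. The theorem

### Algebras and groups

An *$SQ_p$ algebra*, for $1\le p<\infty$, is a closed subalgebra $A\subset B(E)$, where $E$ is a subspace of a quotient of an $L_p$ space. Rectangular matrices over $A$ are normed as operators between $\ell_p$-sums of copies of $E$. A *filtration* is an increasing family of closed subspaces $(A_r)_{r>0}$ with dense union, such that $A_rA_{r'}\subset A_{r+r'}$, and $1\in A_r$ if $A$ is unital. For a subalgebra $X$ we put $X_r=X\cap A_r$.

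We never use completeness, closedness or density. Call a unital complex algebra *admissible* if it has increasing subspaces $A_r\ni1$ with $A_rA_{r'}\subset A_{r+r'}$, and matrix norms satisfying
$$\|xy\|\le\|x\|\|y\|,\qquad \|x\oplus y\|=\max(\|x\|,\|y\|),\qquad \|P\|\le1$$
for every submatrix $P$ of a permutation matrix. Unital filtered $SQ_p$ algebras are admissible.

Let $A$ be admissible, and let $\alpha=(\varepsilon,r,N)$ with $\varepsilon,r>0$ and $N\geq1$. The following definitions are those of [C].

- An *$\alpha$-idempotent* is a square matrix $e$ over $A_r$ with $\|e\|,\|1-e\|\le N$ and $\|e^2-e\|<\varepsilon$.
- An *$\alpha$-invertible* is a square matrix $u$ over $A_r$ for which some $u'$ over $A_r$ satisfies $\|u\|,\|u'\|\le N$ and $\|uu'-1\|,\|u'u-1\|<\varepsilon$.

Homotopies are continuous paths of such matrices, with $u'$ also varying continuously. Identify $e$ with $e\oplus0$ and $u$ with $u\oplus1$. Then $K_0^\alpha(A)$ is the Grothendieck group of the $\alpha$-idempotents modulo $(4\varepsilon,r,4N)$-homotopy. The group $K_1^\alpha(A)$ consists of the $\alpha$-invertibles modulo $(4\varepsilon,2r,4N)$-homotopy. Addition is $\oplus$. If $\alpha\le\beta$ coordinatewise, there are *relaxation* maps $K_*^\alpha\to K_*^\beta$.

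For completeness, we check that these are abelian groups. For a permutation matrix $P$ with $P^2=1$, put
$$P_t=\cos t+iP\sin t,\qquad 0\le t\le\pi/2 .$$
Then $\|P_t^{\pm1}\|\le\sqrt2$, and $P_t$ joins $1$ to $iP$. Thus conjugation by a transposition, and hence by any permutation, preserves classes. So addition is well defined and commutative. If $P$ swaps two blocks, the path $(u\oplus u')\cos t+iP\sin t$ has approximate inverse $(u'\oplus u)\cos t-iP\sin t$. It shows that $[u]+[u']=[iP]=0$.

For any filtered $SQ_p$ algebra $A$, let $A^+$ be its unitization, filtered by $A_r+\mathbb C1$. It is normed as $A+\mathbb C1\subset B(E)$ if $A$ is non-unital, and as $A\oplus\mathbb C$ with the maximum norm otherwise. The maps $\mathbb C\to A^+\xrightarrow{\pi}\mathbb C$ are contractive on matrices. For $\pi$, this follows from $|\xi\pi(x)\eta|=|\pi(\xi x\eta)|\le\|\xi\|\|x\|\|\eta\|$ for scalar rows $\xi$ and columns $\eta$.

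As in [C, §5], a subalgebra $X\subset A$ is unitized inside the ambient algebra: $X^+=X+\mathbb C1\subset A^+$. Its groups are
$$K_*^\alpha(X)=\ker\big(\pi_*:K_*^\alpha(X^+)\to K_*^\alpha(\mathbb C)\big).$$
If $A$ is unital and $1_A\in X$, then $X^+=X\oplus\mathbb C$, so this agrees with the earlier definition.

### Statement

An *$(s,c)$-controlled Mayer–Vietoris pair* for $A$ consists of filtered closed subalgebras $B_1,B_2$, together with closed subspaces $\Delta_1,\Delta_2\subset A_s$, satisfying the following for all $r\le s$. We write $D=B_1\cap B_2$.

- Every square matrix $x$ over $A_r$ is a sum $x_1+x_2$, with $x_i$ over $\Delta_i\cap A_r$ and $\|x_i\|\le c\|x\|$.
- $B_i$ contains $\Delta_i+A_{5s}\Delta_i+\Delta_iA_{5s}+A_{5s}\Delta_iA_{5s}$.
- If $x_i$ are square matrices over $(B_i)_r$ with $\|x_1-x_2\|<\delta$, then some $x$ over $D_r$ satisfies $\|x-x_i\|<c\delta$ for $i=1,2$.

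Increasing $c$ preserves these conditions, so assume $c\ge1$. For $\alpha=(\varepsilon,r,N)$ and an integer $k\ge1$, put
$$L=6cN,\qquad \alpha[k]=(L^k\varepsilon,\;kr,\;L^k).$$
Let $j$ be the pair of maps induced by the inclusions $D\subset B_i$. Let $\sigma$ be the difference of the maps induced by $B_1\subset A$ and $B_2\subset A$.

**Theorem 1.** *There are absolute integers $m\ge d\ge1$ such that the following holds for every filtered $SQ_p$ algebra $A$ and every $(s,c)$-controlled Mayer–Vietoris pair for $A$.*

*(a) For $dr\le s$ there are homomorphisms $\partial^\alpha:K_1^\alpha(A)\to K_0^{\alpha[d]}(D)$, which commute with relaxation.*

*(b) Consecutive arrows compose to zero in the sequence*
$$K_1(D)\xrightarrow{j}K_1(B_1)\oplus K_1(B_2)\xrightarrow{\sigma}K_1(A)\xrightarrow{\partial}K_0(D)\xrightarrow{j}K_0(B_1)\oplus K_0(B_2)\xrightarrow{\sigma}K_0(A).$$

*(c) Let $y$ belong to one of the four inner terms, with parameters $\alpha$, and be killed by the outgoing arrow. Suppose that $mr\le s$ and that the incoming arrow is defined at $\alpha[m]$. Then some element of the preceding term, with parameters $\alpha[m]$, maps to the relaxation of $y$.*

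In the language of [C], the sequence is $(\lambda,h)$-exact of order $s$, with
$$\lambda_N=(6cN)^m,\qquad h_{\varepsilon,N}=m.$$
Thus Theorem 1 contains [C, Theorem 5.14]. The restriction there to errors below $1/20$ is not needed. We check in §6 that $\partial$ is Chung's boundary map.

We prove the following unital version.

**Theorem 2.** *Conclusions (a)–(c) hold for an admissible algebra $A$ with subalgebras $B_1,B_2\ni1$ and $D=B_1\cap B_2$, provided there is a subspace $\Delta\subset A$ such that, for all $r\le s$:*

- **(H1)** *Every matrix $x$ over $A_r$ is a sum $x_1+x_2$, with $x_1$ over $\Delta\cap A_r$, $x_2$ over $(B_2)_r$, and $\|x_1\|\le3c\|x\|$.*
- **(H2)** *$A_s\Delta A_s\subset B_1$.*
- **(H3)** *For matrices $x_i$ over $(B_i)_r$ of the same size, some $x$ over $D_r$ satisfies $\|x-x_1\|\le3c\|x_1-x_2\|$.*

*Theorem 2 implies Theorem 1.* Apply it to $A^+,B_1^+,B_2^+$ and $\Delta=\Delta_1$. Rectangular matrices can be padded with zeros to make them square. Note that $\|x-\pi(x)\|\le2\|x\|$.

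For (H1), decompose $x-\pi(x)$ and add $\pi(x)$ to the second summand. Condition (H2) is part of the hypothesis. For (H3), take $x=x_1$ if $x_1=x_2$. Otherwise apply the intersection condition to the matrices $x_i-\pi(x_i)$ with $\delta=3\|x_1-x_2\|$, and add $\pi(x_1)$ to the result.

The splittings $K_*^\alpha(X^+)=K_*^\alpha(X)\oplus K_*^\alpha(\mathbb C)$ respect inclusions and relaxation. By (b), $\partial$ kills $K_1^\alpha(\mathbb C)$, because $\mathbb C\subset B_1^+$. Also by (b), $\pi_*\partial=0$, because $\pi:D^+\to\mathbb C$ factors through $B_1^+$. So every arrow respects the splittings, and (a)–(c) pass to the first summands. ∎

## 3. Homotopy as cancellation

In §§3–5 we assume the hypotheses of Theorem 2 and fix $\alpha=(\varepsilon,r,N)$.

### Keeping track of constants

A matrix has *level $k$* if its entries lie in $A_{kr}$ and its norm is at most $L^k$. A relation $x\approx y$ has level $k$ if $\|x-y\|<L^k\varepsilon$. An equation between classes has level $k$ if it holds in $K_*^{\alpha[k]}$.

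**Convention.** An assertion stated without parameters means the following.

> For every $k$ there is $k'$, depending only on $k$, such that if the given matrices and relations have level $k$ and $k'r\le s$, then the matrices and relations in the conclusion have level $k'$.

In particular, $k'$ does not depend on the algebras, on $s,c,\alpha$, or on the sizes of the matrices.

Adding or multiplying two matrices takes level $k$ to level $2k$. The same is true of adding two relations $\approx$, using transitivity of $\approx$, or multiplying a relation by a matrix. Any calculation with a fixed number of these steps therefore obeys the convention. Block sums of *arbitrarily many* matrices or relations do not raise the level at all.

From now on, *idempotent* means $e^2\approx e$, and *invertible* means $uu'\approx1\approx u'u$, with $u'$ included in the data. Every $\alpha[k]$-idempotent or $\alpha[k]$-invertible has level $k$. Conversely, an idempotent or invertible of level $k$ defines a class in $K_*^{\alpha[k+1]}$. The homotopies defining $K_*^{\alpha[k]}$ have level $2k$, and $\alpha\le\alpha[1]$.

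**Lemma 3 (cancellation).** *If $x,y$ are homotopic idempotents, or homotopic invertibles, there is a matrix $z$ of the same kind with*
$$x\oplus z\approx z\oplus y.$$

*Proof.* Choose points $x=x_0,x_1,\dots,x_l=y$ on the path with $\|x_i-x_{i-1}\|<\varepsilon$, and put $z=x_1\oplus\dots\oplus x_l$. Then $z$ has the level of the path, whatever $l$ is, and $x\oplus z=(x_0\oplus\dots\oplus x_{l-1})\oplus y\approx z\oplus y$. ∎

### Isomorphisms

Let $e,f$ be idempotents, possibly of different sizes. An *isomorphism* $u:f\to e$ over an algebra $X$ is a pair of rectangular matrices $u,u'$ over $X$ with
$$uu'\approx e,\qquad u'u\approx f,\qquad eu\approx u\approx uf,\qquad fu'\approx u'\approx u'e.$$
We then write $e\cong f$. Isomorphisms can be inverted, composed and block-summed. The isomorphisms $1_n\to1_n$ are the invertibles.

If $e\approx f$, then $e\cong f$, by taking $u=u'=e$. Clearly $e\oplus0\cong e$ and $e\oplus f\cong f\oplus e$. For an $n\times n$ idempotent $g$, the row $(g\;\;\,1-g)$ and the corresponding column give
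$$g\oplus(1-g)\cong1_n.\tag{1}$$

For matrices $u,v$ of sizes $n\times l$ and $l\times n$, put
$$W(u,v)=\begin{pmatrix}1&u\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-v&1\end{pmatrix}\begin{pmatrix}1&u\\0&1\end{pmatrix}=\begin{pmatrix}1-uv&2u-uvu\\-v&1-vu\end{pmatrix}.$$
This matrix has the exact inverse $W(-u,-v)$. If $u:f\to e$ is an isomorphism, then $W=W(u,u')$ satisfies
$$W\approx\begin{pmatrix}1-e&u\\-u'&1-f\end{pmatrix},\qquad (e\oplus0)\,W\approx\begin{pmatrix}0&u\\0&0\end{pmatrix}\approx W\,(0\oplus f).\tag{2}$$

**Lemma 4.** *The following hold over each of $A,B_1,B_2,D$.*

1. *If $x\approx y$ are both idempotent or both invertible, then $[x]=[y]$.*
2. *For invertibles of the same size, $[uv]=[u]+[v]$.*
3. *If $e\cong f$, then $[e]=[f]$. Conversely, if $[e]=[f]$, then $e\oplus1_l\cong f\oplus1_l$ for all large $l$.*
4. *Every $K_0$-class can be written as $[e]-[1_n]$, for any sufficiently large $n$.*

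*Proof.* 1. Use the line segment from $x$ to $y$. For invertibles, keep $x'$ as the inverse along the segment.

2\. If $P$ swaps the two blocks, then $(u\oplus1)P_t(1\oplus v)P_t^{-1}$ joins $u\oplus v$ to $uv\oplus1$.

3\. Given $u:f\to e$, conjugate $0\oplus f$ by $W(tu,tu')$ for $0\le t\le1$. By (2), this path ends at an idempotent $\approx e\oplus0$, so part 1 gives $[e]=[f]$.

Conversely, suppose $[e]=[f]$. By the definition of the Grothendieck group, $e\oplus g$ and $f\oplus g$ are homotopic for some $g$, after padding with zeros. Lemma 3 gives $e\oplus g\oplus z\cong f\oplus g\oplus z$. Add the block $1-(g\oplus z)$ to both sides and use (1). Further identity blocks can then be added freely.

4\. By (1) and part 3, $[e]-[f]=[e\oplus(1-f)]-[1_n]$, where $f$ has been padded to size $n$. ∎

## 4. Patching

Hypotheses (H1) and (H2) are used only in the next lemma, and (H3) only in the one after it.

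**Lemma 5 (factoring).** *For any $u,v$ over $A$ we have $W(u,v)=w_1w_2$, where $w_i$ and its exact inverse are matrices over $B_i$.*

*Proof.* Write $u=u_1+u_2$ and $v=v_1+v_2$ as in (H1). Put $w_2=W(u_2,v_2)$ and $w_1=W(u,v)w_2^{-1}$. Then $w_2^{\pm1}$ are over $B_2$, and
$$w_1-1=\big(W(u,v)-W(u_2,v_2)\big)w_2^{-1},\qquad w_1^{-1}-1=w_2\big(W(-u,-v)-W(-u_2,-v_2)\big).$$
On expanding, every term has at most six factors from $u_1,u_2,v_1,v_2$, and at least one of them is $u_1$ or $v_1$. If $u,v$ have level $k$, all entries therefore lie in the span of $A_{5kr}\Delta A_{5kr}$. By (H2), this is contained in $B_1$ when $5kr\le s$. ∎

**Lemma 6 (gluing).** *If $x_i$ is a matrix over $B_i$ and $x_1\approx x_2$, there is $x$ over $D$ with $x\approx x_1\approx x_2$. If the $x_i$ are idempotents, so is $x$. If $e,f$ are idempotents over $D$ and each $x_i:e\to f$ is an isomorphism over $B_i$, then $x:e\to f$ is an isomorphism over $D$.*

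*Proof.* Take $x$ from (H3). Its level is controlled, since $\|x\|\le\|x_1\|+3c(\|x_1\|+\|x_2\|)$. For isomorphisms we also have
$$x_1'\approx x_1'x_2x_2'\approx x_1'x_1x_2'\approx x_2',$$
so (H3) gives $x'\approx x_1'$ over $D$. In both cases the defining relations are preserved under $\approx$. ∎

Let $e_i$ be an idempotent over $B_i$, and let $u:e_2\to e_1$ be an isomorphism over $A$. A *patching of $u$ through $e$* is a factorization
$$u\approx x_1x_2,\qquad e_2\xrightarrow{\;x_2\;}e\xrightarrow{\;x_1\;}e_1,$$
where $e$ is an idempotent over $D$ and $x_i$ is an isomorphism over $B_i$.

**Proposition 7.** *Every such $u$ has a patching, and $e$ is unique up to isomorphism over $D$.*

*Proof.* Factor $W(u,u')=w_1w_2$ by Lemma 5. By (2),
$$w_1^{-1}(e_1\oplus0)w_1\approx w_2(0\oplus e_2)w_2^{-1}.$$
The left side is over $B_1$ and the right side is over $B_2$. Glue them to an idempotent $e$ over $D$, and put
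$$x_1=(e_1\;\;0)\,w_1,\qquad x_1'=w_1^{-1}\binom{e_1}{0},\qquad x_2=w_2\binom{0}{e_2},\qquad x_2'=(0\;\;e_2)\,w_2^{-1}.$$
These define isomorphisms $x_1:e\to e_1$ and $x_2:e_2\to e$, and $x_1x_2\approx e_1ue_2\approx u$ by (2).

If $u\approx y_1y_2$ is another patching, through $f$, then
$$y_1'x_1\approx y_1'\,u\,x_2'\approx y_2x_2'.$$
The two outer terms are isomorphisms $e\to f$, over $B_1$ and $B_2$ respectively. They glue to an isomorphism over $D$. ∎

## 5. Proof of Theorem 2

### The boundary map

Regard an $n\times n$ invertible $u$ over $A$ as an isomorphism $1_n\to1_n$. Patch it through $e$, and put
$$\operatorname{ind}u=[e]-[1_n]\in K_0(D).$$
The following assertions hold in the sense of our convention.

**(i)** *The index does not depend on the patching, and is unchanged under $\approx$.* If $u\approx v$, then a patching of $v$ is also a patching of $u$. Apply uniqueness in Proposition 7, and Lemma 4(3).

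**(ii)** *The index is additive under $\oplus$.* Take block sums of patchings.

**(iii)** *If $u$ is invertible over $B_1$ or over $B_2$, then $\operatorname{ind}u=0$.* Use the patching $u\cdot1$ or $1\cdot u$ through $1_n$.

**(iv)** *If $[u]=[v]$, then $\operatorname{ind}u=\operatorname{ind}v$.* By (ii) and (iii), padding with identity blocks does not change the index. So Lemma 3 lets us assume $u\oplus z\approx z\oplus v$. Then $\operatorname{ind}u+\operatorname{ind}z=\operatorname{ind}z+\operatorname{ind}v$, and we cancel.

**(v)** *The index maps to zero in each $K_0(B_i)$.* Indeed, $e\cong1_n$ over $B_i$.

We now fix the constants. By Proposition 7 there is an absolute integer $a\geq1$ such that every $\alpha$-invertible has a patching of level $a$ whenever $ar\le s$. Choose an absolute $d>a$ such that (i)–(v) hold at level $d$ for data of level $a$. For $dr\le s$, define
$$\partial^\alpha[u]=\operatorname{ind}u\in K_0^{\alpha[d]}(D),$$
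using any patching of level $a$. By (i), (ii) and (iv), this is a well-defined homomorphism.

If $\alpha\le\beta$, a patching of level $a$ for $\alpha$ also has level $a$ for $\beta$. Hence $\partial$ commutes with relaxation, which proves (a). Clearly $\sigma j=0$, while (iii) and (v) give $\partial\sigma=0$ and $j\partial=0$. This proves (b).

### Exactness

Each of the four arguments below starts from data of level $d$ and has a fixed number of steps. Choose an absolute $m\ge d$ bounding the levels of all the matrices, relations and equations that they construct.

**At $K_0(B_1)\oplus K_0(B_2)$.** Write an element of $\ker\sigma$ as $([e_1]-[1_n],\,[e_2]-[1_n])$. Then $[e_1]=[e_2]$ over $A$. By Lemma 4(3), after adding identity blocks to the $e_i$ and increasing $n$, there is an isomorphism $e_2\to e_1$ over $A$. Patch it through $e$. Since $e\cong e_i$ over $B_i$, the class $[e]-[1_n]\in K_0(D)$ is a preimage.

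**At $K_0(D)$.** Suppose $j$ kills $y=[e]-[1_n]$. By Lemma 4(3), after adding identity blocks, there are isomorphisms $x_2:1_n\to e$ over $B_2$ and $x_1:e\to1_n$ over $B_1$. Then $u=x_1x_2$ is invertible over $A$ and is patched through $e$. Anything of level $m$ for $\alpha$ has level $1$ for $\alpha[m]$. This patching may therefore be used to compute $\partial^{\alpha[m]}[u]$, and the result is the relaxation of $y$.

**At $K_1(A)$.** Suppose $\partial^\alpha[u]=0$, and take a patching $u\approx x_1x_2$ through $e$, of level $a$. Then $[e]=[1_n]$ over $D$, so Lemma 4(3) gives an isomorphism $g:1_{n+l}\to e\oplus1_l$ over $D$. Put
$$u_1=(x_1\oplus1_l)\,g,\qquad u_2=g'\,(x_2\oplus1_l).$$
Then $u_i$ is invertible over $B_i$, and $u\oplus1_l\approx u_1u_2$. By Lemma 4(1) and (2), $[u]=\sigma([u_1],-[u_2])$.

**At $K_1(B_1)\oplus K_1(B_2)$.** Suppose that $u_i$ is invertible over $B_i$ and $[u_1]=[u_2]$ over $A$. After padding, Lemma 3 gives an invertible $z$ over $A$ with $u_1\oplus z\approx z\oplus u_2$. By (2) and Lemma 5,
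$$z\oplus z'\approx W(z,z')\begin{pmatrix}0&-1\\1&0\end{pmatrix}=z_1z_2,$$
with $z_i$ exactly invertible over $B_i$. Add the block $z'$ to both sides of $u_1\oplus z\approx z\oplus u_2$. For a suitable permutation matrix $P$, we obtain
$$P\,(u_1\oplus z_1z_2)\approx(u_2\oplus z_1z_2)\,P.$$
Multiply on the left by $1\oplus z_1^{-1}$ and on the right by $(1\oplus z_2^{-1})P^{-1}$:
$$(1\oplus z_1^{-1})\cdot P(u_1\oplus z_1)P^{-1}\;\approx\;(u_2\oplus z_2)\cdot P(1\oplus z_2^{-1})P^{-1}.$$
The left side is invertible over $B_1$, with class $-[z_1]+[u_1]+[z_1]=[u_1]$. Likewise, the right side is invertible over $B_2$, with class $[u_2]$. By Lemma 6 they glue to an invertible $u$ over $D$, and $j[u]=([u_1],[u_2])$.

This proves (c), and completes the proofs of Theorems 2 and 1. ∎

## 6. Two complements

### The boundary map is Chung's

In [C, Definition 5.12] one factors $u\oplus v\approx w_1w_2$, with $w_i$ invertible over the unitization of $B_i$. One then sets $\partial[u]=[e]-[1_n]$, where
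$$e\approx w_1'(1_n\oplus0)w_1\approx w_2(1_n\oplus0)w_2'.$$
The matrices $x_1=(1_n\;\;0)\,w_1$ and $x_2=w_2\binom{1_n}{0}$ form a patching of $u$ through $e$. Once $\alpha$ is relaxed to dominate the parameters of this patching, it computes our $\partial$. So the two maps agree up to a control pair depending only on $c$.

### Extensions

Let $J$ be a closed ideal in a filtered $SQ_p$ algebra $R$, with quotient map $q:R\to Q$. Put $Q_r=q(R_r)$, and give $Q^+=R^+/J$ the quotient matrix norms. For $C\geq1$, the extension is *$C$-completely filtered* if
$$\inf_{y\in M_n(J_r)}\|x+y\|\le C\|q(x)\|\qquad\text{for all }n,\ r\text{ and }x\in M_n(R_r).$$

**Corollary 8** (cf. [C, Theorem 4.24]). *For such an extension, the sequence*
$$K_1(J)\to K_1(R)\to K_1(Q)\xrightarrow{\partial}K_0(J)\to K_0(R)\to K_0(Q)$$
*satisfies (a)–(c), with $c=2C$ and no restriction on $r$.*

*Proof.* Treating the scalar part separately, every matrix $b$ over $Q_r^+$ has a lift $\tilde b$ over $R_r^+$ with $\|\tilde b\|\le4C\|b\|$. Take
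$$A=R^+\oplus Q^+,\qquad B_1=R^+\oplus\mathbb C,\qquad B_2=\{(x,q(x)):x\in R^+\},\qquad\Delta=R^+\oplus0.$$
Then $B_2\cong R^+$ and $D\cong J^+$, preserving matrix norms and filtrations.

The decomposition $(x,b)=(x-\tilde b,0)+(\tilde b,b)$ gives (H1). Condition (H2) holds because $\Delta$ is an ideal. For (H3), given $(x,z)$ over $B_1$ and $(y,q(y))$ over $B_2$, take $(y-\tilde b,z)$ with $b=q(y)-z$. So Theorem 2 applies for every $s$, and its boundary map does not depend on $s$.

Split off the scalars as in §2. In each degree this leaves
$$K_*(J)\to K_*(R)\oplus K_*(R)\xrightarrow{(x,y)\mapsto(x-y,\,-q_*y)}K_*(R)\oplus K_*(Q),$$
and $\partial$ vanishes on the summand $K_1(R)$ by (b). Use the coordinates $(x-y,y)$ on the middle term. The identity map of $K_*(R)$ then splits off, and what remains is the stated sequence, up to the sign of $q_*$. ∎
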